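\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}

\title{Prior-Free Delegation: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal with no prior over the state relies on an upward-biased agent and
may randomize her action. McGovern, Napp, and Zheng (2026) showed that her
worst-case payoff is maximized by a mechanism made up of accommodation,
calibrated randomization, and pooling. We give a short proof of their theorem
under the same assumptions. Optimality follows from a finite induction: a
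mechanism with a better guarantee would benefit both players at a state where
the outcome is already Pareto efficient. The argument needs no envelope
formula, no integration by parts, and no worst-case distribution. We then
recover their saddle point from the product rule, and show that a strictly
positive bias need not be monotone for the induction to solve the problem.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Rules for the use of expertise must often be written before anyone knows which
situations are likely. A ministry that sets the discretion of a new agency may
understand that the agency will want to do too much, and still have no basis
for a forecast of the cases it will face. The ministry may then look for the
rule whose worst outcome is least bad.

\citet{mnz}, henceforth MNZ, solve this problem for quadratic preferences and a
monotone bias. Their main theorem concerns an agent who prefers higher actions
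than the principal. The optimal mechanism may follow his wishes at low states.
At intermediate states it uses lotteries that hold the principal's loss
constant, and at high states it stops responding to his report.

The difficult part of the theorem is that no other mechanism does better. MNZ
first characterize incentive compatibility through the envelope theorem. They
then decompose the payoff of an arbitrary mechanism under an arbitrary
distribution. This takes a left-continuous modification of the mechanism, two
Lebesgue--Stieltjes integrations by parts, and a correction for common jumps.
Finally, they construct a distribution under which the terms of the
decomposition can be signed.

We replace all three steps with one induction. Suppose a rival mechanism has a
better guarantee. The agent at the top of the intermediate region has the same
preferences as the principal at the highest state, so he gains from the rival.
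If one type in this region gains, then so does a slightly lower type, because
his ideal action lies between the ideal actions of two parties who gain. After
finitely many steps, both players gain at the bottom of the region. But there
the candidate takes a sure action between their ideal actions, and no lottery
is better for both.

The rest of the proof checks the candidate, and it too is self-contained. A
single derivative, taken with respect to the report, gives incentive
compatibility. A single monotone function locates the lower cutoff for both
increasing and decreasing bias. The complete proof occupies
Appendices~\ref{app:criterion}--\ref{app:theorem}.

Two further results follow with little work. MNZ's proof also shows that their
mechanism is a best response to their worst-case distribution, and we obtain
this from a short exact formula for the payoff difference. We also determine
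the value and an optimal mechanism when the bias is strictly positive but not
monotone.
\medskip

\textbf{Literature Review.}
Delegation under a known prior goes back to \citet{holmstrom}; see also
\citet{melumad}, \citet{alonso}, and \citet{amador}. The description of
randomized mechanisms by means and variances is that of \citet{goltsman} and
\citet{kovac}.

Theorem~\ref{thm:main} below, with its mechanism, cutoffs, and distribution, is
due to MNZ. We also take from them the differential equation for the distance
function, the idea of studying it with an integrating factor, and the
observation that starts our induction: the agent at the upper cutoff ranks
lotteries as the principal does at the highest state. \citet{he} subsume MNZ
and an independently developed paper. They implement the constant-bias optimum
by random delegation sets and extend the analysis to monotone biases. They too
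verify optimality by constructing a saddle point.\footnote{Our step-by-step
comparison is with the appendix of MNZ. For \citet{he}, we rely on the account
of the method in their main text.} So does \citet{jia}, for a constant bias and
a known mean of the state, using a payoff decomposition in the spirit of
\citet{kovac}. Our proof of the theorem does not evaluate a rival mechanism
under any distribution.

The tools we use are standard. The ranking of two lotteries under quadratic
loss is single crossing in the ideal action; \citet{kartik} study this property
in general. Our induction can be viewed as a discrete form of the comparison
argument for differential inequalities. The supplementary saddle-point
calculation uses the envelope argument of \citet{milgrom}, and it rests on the
same cancellation as the decompositions of MNZ and \citet{jia}.

Section~\ref{sec:model} sets out the environment, and Section~\ref{sec:main}
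presents the optimality criterion, the theorem, and the saddle point.
Section~\ref{sec:nonmonotone} drops monotonicity of the bias. The proofs for
these two sections are in Appendices~\ref{app:main} and~\ref{app:nonmonotone}.

\section{Model}
\label{sec:model}

The environment is MNZ's positive-bias model. An agent (he) privately learns a
state $\theta\in\Theta=[0,1]$, and a principal (she) takes an action $a$ in a
compact interval $\mathcal A$. Player $j\in\{P,A\}$ suffers the loss
$(a-y_j(\theta))^2$, where the ideal action $y_j:\Theta\to\mathcal A$ is
continuously differentiable and strictly increasing. The bias $b:=y_A-y_P$ is
nonnegative, is weakly monotone, and has at most one zero. In particular, $b>0$
on $(0,1)$.

The ranges of the ideal actions overlap: $y_A(0)<y_P(1)$. There is therefore a
unique $\hi\in(0,1]$ with
\[
    y_A(\hi)=y_P(1).
\]
Note that $b(\hi)=y_P(1)-y_P(\hi)$, which vanishes only if $\hi=1$.

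A lottery $\pi$ with mean $\mu$ and variance $\tau$ gives a player with ideal
action $x$ the expected loss
\[
    L(\pi,x):=\tau+(\mu-x)^2 .
\]
We identify lotteries with the same mean and variance. As in MNZ, $\mathcal A$
is taken large enough to support the lotteries we specify. Write
$\pi\succ_x\pi'$ if $L(\pi,x)<L(\pi',x)$, and $\pi\succeq_x\pi'$ for the weak
inequality.

A mechanism $m$ is a Borel kernel that assigns a lottery $m(r)$ to each report
$r\in\Theta$. Its mean and variance functions are $\mu$ and $\tau$. It is
incentive compatible if
\begin{equation}
    m(\theta)\succeq_{y_A(\theta)}m(r)
    \qquad\text{for all }\theta,r\in\Theta.
    \tag{IC}
\end{equation}
Truthful reporting gives player $j$ the utility
$U_{j,m}(\theta):=-L(m(\theta),y_j(\theta))$. Under a state distribution $F$,
the principal obtains $V(m,F):=\int U_{P,m}\,dF$. Every distribution on
$\Theta$ is possible, including point masses, so the \emph{guarantee} of $m$ is
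\[
    \inf_F V(m,F)=\inf_{\theta\in\Theta}U_{P,m}(\theta).
\]
The value of the robust problem is the supremum of the guarantees of
incentive-compatible mechanisms. An incentive-compatible mechanism that attains
it is \emph{robustly optimal}.

\section{Main Results}
\label{sec:main}

We begin with a criterion that bounds the guarantee of every mechanism. We then
apply it to the mechanism of MNZ and discuss their worst-case distribution.

\subsection{Incentive Compatibility and Pareto Improvements}
\label{subsec:criterion}

We need two facts about quadratic loss. First, $\sqrt{L(\pi,x)}$ is the
distance in the plane from $(\mu,\sqrt\tau)$ to $(x,0)$. The triangle
inequality gives
\begin{equation}
    \sqrt{L(\pi,x)}\leq\sqrt{L(\pi,x')}+|x-x'|.
    \label{eq:triangle}
\end{equation}
Second, the terms in $x^2$ cancel in $L(\pi,x)-L(\pi',x)$, so this difference
is affine in $x$. Hence
\begin{equation}
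    \pi\succ_{x_1}\pi'\ \text{ and }\ \pi\succ_{x_2}\pi'
    \quad\Longrightarrow\quad
    \pi\succ_x\pi'\ \text{ for all }x\in[x_1,x_2].
    \label{eq:between}
\end{equation}

\begin{lemma}
\label{lem:criterion}
Let $m^*$ be incentive compatible, $\theta_0\in[0,\hi]$, and $\rho\geq0$.
Suppose that
\begin{enumerate}
    \item[(i)] $U_{P,m^*}(\theta)=-\rho^2$ for all
    $\theta\in[\theta_0,\hi]\cup\{1\}$;
    \item[(ii)] $m^*(1)=m^*(\hi)$;
    \item[(iii)] $m^*(\theta_0)$ is a sure action
    $a_0\in[y_P(\theta_0),y_A(\theta_0)]$.
\end{enumerate}
Then no incentive-compatible mechanism has a guarantee above $-\rho^2$.
\end{lemma}

Each condition plays one role. By (ii), a gain for the principal at state $1$
is a gain for the agent at $\hi$. By (i), the agent's gain passes from each
type to a nearby lower type. By (iii), the players cannot both gain at
$\theta_0$. The proof looks at a rival mechanism at finitely many states only,
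so jumps in that mechanism need no attention.

\subsection{The Robust Mechanism under Positive Bias}
\label{subsec:theorem}

We recall the construction of MNZ. At states $\theta\in[0,\hi]$ with
$b(\theta)>0$, define the distance function
\begin{equation}
    d(\theta):=\frac{b(\hi)}2
    \exp\!\left(-\int_\theta^{\hi}\frac{y_P'(s)}{b(s)}\,ds\right)
    +\int_\theta^{\hi}y_P'(t)
    \exp\!\left(-\int_\theta^t\frac{y_P'(s)}{b(s)}\,ds\right)dt .
    \label{eq:d}
\end{equation}
If $b(1)=0$, set $d(1):=0$ and read integrals up to $\hi=1$ as improper, with
$\exp(-\infty)=0$. The lower cutoff is
\[
    \lo:=\inf\{\theta\in[0,\hi]: b(\theta)>0,\ d(\theta)\leq b(\theta)\}.
\]
The mechanism $m^*$ has mean and variance
\[
    \bigl(\mu^*(\theta),\tau^*(\theta)\bigr):=
    \begin{cases}
        \bigl(y_A(\theta),\ 0\bigr), & 0\leq\theta<\lo,\\[1mm]
        \bigl(y_P(\theta)+d(\theta),\ d(\lo)^2-d(\theta)^2\bigr),
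            & \lo\leq\theta\leq\hi,\\[1mm]
        \bigl(\tfrac12[y_P(\hi)+y_P(1)],\ d(\lo)^2-\tfrac14b(\hi)^2\bigr),
            & \hi<\theta\leq1.
    \end{cases}
\]
The three lines are the regions of \emph{accommodation}, \emph{calibrated
randomization}, and \emph{pooling}. To state the theorem in its original form,
we also need MNZ's distribution. Put
\[
    q:=\frac{d(\lo)}{b(\lo)},\qquad
    G(\theta):=q\exp\!\left(-\int_{\lo}^{\theta}
    \frac{y_A'(s)}{b(s)}\,ds\right)
    \quad\text{for }\theta\in[\lo,\hi].
\]
Let $F^*$ be zero below $\lo$, equal to $1-G(\min\{\theta,\hi\})$ on $[\lo,1)$,
and one from $1$ onward. It has mass $1-q$ at $\lo$, density $-G'$ on
$(\lo,\hi)$, and mass $G(\hi)$ at $1$. The proof confirms that $m^*$ and $F^*$
are well defined.

\begin{theorem}[MNZ, Theorem 1]
\label{thm:main}
The mechanism $m^*$ is robustly optimal, and the robust problem has value
$V(m^*,F^*)=-d(\lo)^2$.
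\end{theorem}

The conditions of Lemma~\ref{lem:criterion} can be read off the definition of
$m^*$. In the calibrated region, the variance and the squared distance add up
to $d(\lo)^2$. The pooling lottery is the lottery assigned at $\hi$. At $\lo$,
the variance is zero and the action lies between the two ideal actions. What
remains is to check that $m^*$ is feasible and that the principal does no worse
in the outer regions.

\begin{example}
Let $y_P(\theta)=\theta$ and $y_A(\theta)=2\theta$. Then $\hi=1/2$ and
$d(\theta)=\theta[\frac12-\ln(2\theta)]$, so $\lo=1/(2\sqrt e)$ and the value is
$-1/(4e)$. A mechanism with a better guarantee would give both players a strict
gain at $\lo$. This is impossible, since $m^*$ gives the agent his ideal action
there.
\end{example}

\subsection{The Worst-Case Distribution}
\label{subsec:saddle}

The proof of Theorem~\ref{thm:main} does not need $m^*$ to be a best response
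to $F^*$. MNZ establish this property as well and use it in their later
sections, so we include a short derivation.

\begin{proposition}
\label{prop:saddle}
For every incentive-compatible mechanism $m$,
\begin{equation}
\begin{split}
    V(m^*,F^*)-V(m,F^*)={}&L\bigl(m(\lo),\mu^*(\lo)\bigr)\\
    &+G(\hi)\Bigl[L\bigl(m(1),y_A(\hi)\bigr)-L\bigl(m(\hi),y_A(\hi)\bigr)\Bigr].
\end{split}
\label{eq:gap}
\end{equation}
Consequently, $V(m^*,F)\geq V(m^*,F^*)\geq V(m,F^*)$ for every distribution $F$.
\end{proposition}

A rival mechanism can thus fall short under $F^*$ in just two ways. It can miss
the action $\mu^*(\lo)$ at the lower cutoff, or it can leave slack in the
constraint that keeps type $\hi$ from reporting $1$. These are the two ends of
the induction behind Lemma~\ref{lem:criterion}.

\section{Optimality without Monotone Bias}
\label{sec:nonmonotone}

Monotonicity of the bias plays no part in Lemma~\ref{lem:criterion}. In
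Theorem~\ref{thm:main}, it serves to keep the variance nonnegative and to make
accommodation harmless. Both concerns disappear if we calibrate on all of
$[0,\hi]$ and set the principal's loss by the largest value of $d$.

\begin{proposition}
\label{prop:nonmonotone}
Keep the assumptions of Section~\ref{sec:model}, except that $b$ is strictly
positive on $\Theta$ and need not be monotone. Let $\rho:=\max_{[0,\hi]}d$. Let
$m^\circ$ have mean $y_P+d$ and variance $\rho^2-d^2$ on $[0,\hi]$, and let
$m^\circ(\theta)=m^\circ(\hi)$ for $\theta>\hi$. Then $m^\circ$ is robustly
optimal, and the value is $-\rho^2$.
\end{proposition}

The proposition also applies when a strictly positive bias is monotone. In that
case accommodation helps the principal at low states, but she can reach the
same guarantee without it.

\section{Conclusion}

The mechanism of MNZ is optimal because the principal cannot raise her
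guarantee without also helping the agent, and at the lower cutoff there is no
room to help both. Making this precise takes the triangle inequality, single
crossing, and finitely many incentive constraints of the rival mechanism. The
worst-case distribution can be verified separately, and the same induction
covers strictly positive biases that are not monotone.

\appendix

\section{Proofs of the Main Results}
\label{app:main}

\subsection{Proof of Lemma~\ref{lem:criterion}}
\label{app:criterion}

\begin{proof}
Suppose $m$ is incentive compatible and has a guarantee above $-\rho^2$. Then,
for some $\varepsilon>0$,
\begin{equation}
    \sqrt{L(m(\theta),y_P(\theta))}<\rho-\varepsilon
    \qquad\text{for all }\theta\in\Theta.
    \label{eq:rival}
\end{equation}
Choose states $\theta_0<\theta_1<\dots<\theta_n=\hi$ with
$y_P(\theta_k)-y_P(\theta_{k-1})\leq\varepsilon$. Say that type $\theta$
\emph{gains} if $m(\theta)\succ_{y_A(\theta)}m^*(\theta)$.

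Type $\hi$ gains. Indeed, with $x=y_A(\hi)=y_P(1)$,
\[
    m(\hi)\succeq_x m(1)\succ_x m^*(1)=m^*(\hi),
\]
by (IC) for $m$, then \eqref{eq:rival} and (i), then (ii).

Now suppose $t=\theta_k$ gains, and let $s=\theta_{k-1}$. By (IC) for $m^*$, we
have $m(t)\succ_{y_A(t)}m^*(s)$. By \eqref{eq:triangle} and \eqref{eq:rival},
we have $L(m(t),y_P(s))<\rho^2$, so (i) gives $m(t)\succ_{y_P(s)}m^*(s)$. Since
$y_P(s)\leq y_A(s)\leq y_A(t)$, property \eqref{eq:between} and (IC) for $m$
yield
\[
    m(s)\succeq_{y_A(s)}m(t)\succ_{y_A(s)}m^*(s).
\]
Thus $s$ gains.

By induction, $m(\theta_0)\succ_x m^*(\theta_0)$ for $x=y_A(\theta_0)$. The
same holds for $x=y_P(\theta_0)$, by \eqref{eq:rival} and (i). By
\eqref{eq:between} and (iii), it holds for $x=a_0$. This is impossible, because
$L(m^*(\theta_0),a_0)=0$.
\end{proof}

\subsection{Lemma~\ref{lem:distance} and Its Proof}
\label{app:distance}

\begin{lemma}
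\label{lem:distance}
We have $\lo<\hi$ and $b(\lo)>0$. On $[\lo,\hi]$, the function $d$ is
continuous and satisfies $0\leq d\leq b$, with $d(\hi)=b(\hi)/2$. On
$(\lo,\hi)$,
\begin{equation}
    d'=\frac{y_P'}{b}\,(d-b).
    \label{eq:ode}
\end{equation}
If $\lo>0$, then $b$ is nondecreasing and $d(\lo)=b(\lo)$.
\end{lemma}

\begin{proof}
Fix $c\in(0,\hi)$. On the interval $I:=\{\theta\in[0,\hi]:b(\theta)>0\}$, let
$E(\theta):=\exp(-\int_c^\theta y_P'/b)$. This function is positive and
nonincreasing; write $E(\hi)$ for its left limit at $\hi$.
Definition~\eqref{eq:d} reads
\[
    d(\theta)E(\theta)=\tfrac12b(\hi)E(\hi)+\int_\theta^{\hi}y_P'(t)E(t)\,dt .
\]
Hence $d\geq0$ and $(dE)'=-y_P'E$ on $I$, which is \eqref{eq:ode}. If
$\hi\notin I$, then $\hi=1$ and $d(\theta)\leq y_P(1)-y_P(\theta)$. In all
cases, therefore, $d$ is continuous at $\hi$ with value $b(\hi)/2$. Since
$(bE)'=(b'-y_P')E$, the function $g:=(b-d)E$ satisfies
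\[
    g'=b'E,\qquad
    \lim_{\theta\uparrow\hi}g(\theta)=\tfrac12b(\hi)E(\hi)\geq0 .
\]

If $b$ is nonincreasing, then $b(0)>0$ and $g$ is nonincreasing. So $g\geq0$,
which gives $d\leq b$ on $[0,\hi]$ and $\lo=0$.

If $b$ is nondecreasing, then $g$ is nondecreasing and $g(\hi)>0$. So
$\lo<\hi$, with $d>b$ on $(0,\lo)$ and $d\leq b$ on $(\lo,\hi]$. On the latter
interval $d'\leq0$, so $b\geq d\geq d(\hi)>0$ there. By continuity, $b(\lo)>0$
and $d(\lo)\leq b(\lo)$, with equality if $\lo>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:theorem}

\begin{proof}
Put $\rho:=d(\lo)$. By Lemma~\ref{lem:distance}, $d$ is nonnegative and
nonincreasing on $[\lo,\hi]$, and the formulas for $\mu^*$ and $\tau^*$ agree
wherever two regions meet. Thus both functions are continuous, $\tau^*\geq0$,
and $m^*(1)=m^*(\hi)$.

\paragraph{Incentive compatibility}
In the interior of each region,
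\[
    (\mu^*)'\geq0,\qquad (\tau^*)'=2(y_A-\mu^*)(\mu^*)'.
\]
This is immediate under accommodation and pooling. In the calibrated region,
\eqref{eq:ode} gives $(\mu^*)'=y_P'd/b$ and $(\tau^*)'=-2dd'=2(b-d)(\mu^*)'$.
Hence, at all but finitely many reports $r$,
\[
    \frac{\partial}{\partial r}L\bigl(m^*(r),y_A(\theta)\bigr)
    =2\,[y_A(r)-y_A(\theta)]\,(\mu^*)'(r).
\]
The agent's loss is continuous in $r$, nonincreasing for $r<\theta$, and
nondecreasing for $r>\theta$. It is therefore smallest at $r=\theta$.

\paragraph{The principal's guarantee}
Under accommodation, her loss is $b(\theta)^2\leq b(\lo)^2=\rho^2$, by
Lemma~\ref{lem:distance}. In the calibrated region it is $\tau^*+d^2=\rho^2$.
Under pooling, the mean is the midpoint of $[y_P(\hi),y_P(1)]$, an interval of
length $b(\hi)$ that contains $y_P(\theta)$. Her loss is then at most $\rho^2$,
with equality at $\theta=1$. So the guarantee of $m^*$ is $-\rho^2$.

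\paragraph{Optimality}
We have checked conditions (i) and (ii) of Lemma~\ref{lem:criterion} for
$\theta_0=\lo$. Condition (iii) holds because $\tau^*(\lo)=0$ and
$0\leq d(\lo)\leq b(\lo)$. Hence $m^*$ is robustly optimal and the value is
$-\rho^2$. Finally, $0\leq q\leq1$, so $F^*$ is a distribution on
$[\lo,\hi]\cup\{1\}$. The principal's loss on this set is $\rho^2$, so
$V(m^*,F^*)=-\rho^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:saddle}}
\label{app:saddle}

\begin{proof}
By (IC), $U_{A,m}$ is the maximum over $r$ of the functions
$\theta\mapsto-L(m(r),y_A(\theta))$. These are uniformly Lipschitz, so
$U_{A,m}$ is Lipschitz. At an interior state $\theta$ where it is
differentiable, it is tangent to the function with $r=\theta$. Thus
$U_{A,m}'=2(\mu-y_A)y_A'$ almost everywhere, and likewise for $m^*$. The gains
$D_j:=U_{j,m}-U_{j,m^*}$ therefore satisfy
\[
    D_A'=2(\mu-\mu^*)y_A'\quad\text{a.e.},\qquad
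    D_P=D_A-2b(\mu-\mu^*),
\]
where the second identity comes from expanding the squares.

The function $G$ is monotone and continuous on $[\lo,\hi]$, and continuously
differentiable in the interior with $Gy_A'=-bG'$. It is therefore absolutely
continuous, and the product rule gives $(GD_A)'=G'D_P$ almost everywhere. Hence
\begin{align*}
    V(m,F^*)-V(m^*,F^*)
    &=(1-q)D_P(\lo)-\int_{\lo}^{\hi}G'D_P\,d\theta+G(\hi)D_P(1)\\
    &=\bigl[(1-q)D_P(\lo)+qD_A(\lo)\bigr]
      -G(\hi)\bigl[D_A(\hi)-D_P(1)\bigr].
\end{align*}
The difference $L(m^*(\lo),x)-L(m(\lo),x)$ is affine in $x$, and the first
bracket is its value at $x=(1-q)y_P(\lo)+qy_A(\lo)=\mu^*(\lo)$. This value is
$-L(m(\lo),\mu^*(\lo))$. The second bracket equals the bracket in
\eqref{eq:gap}, because $y_A(\hi)=y_P(1)$ and $m^*(\hi)=m^*(1)$. This proves
\eqref{eq:gap}, whose right-hand side is nonnegative by (IC). The inequality
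$V(m^*,F)\geq V(m^*,F^*)$ is the guarantee established in
Appendix~\ref{app:theorem}.
\end{proof}

\section{Proof for Non-Monotone Bias}
\label{app:nonmonotone}

\begin{proof}[Proof of Proposition~\ref{prop:nonmonotone}]
The derivation of \eqref{eq:ode} did not use monotonicity of $b$. Since $b>0$,
the function $d$ is positive and satisfies \eqref{eq:ode} on all of $[0,\hi]$,
with $d(\hi)=b(\hi)/2$. The variance of $m^\circ$ is nonnegative by the choice
of $\rho$. The calculations for the calibrated and pooling regions in
Appendix~\ref{app:theorem} then show that $m^\circ$ is incentive compatible and
that the principal's loss is at most $\rho^2$, with equality on
$[0,\hi]\cup\{1\}$.

Let $\theta_0$ maximize $d$ on $[0,\hi]$, so that $m^\circ(\theta_0)$ is the
sure action $y_P(\theta_0)+d(\theta_0)$. Suppose $d(\theta_0)>b(\theta_0)$.
Then $\theta_0<\hi$, and $d>b$ on an interval to the right of $\theta_0$. As
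$y_P$ is strictly increasing, \eqref{eq:ode} makes $d$ strictly increasing on
that interval, contrary to the choice of $\theta_0$. Hence
$0<d(\theta_0)\leq b(\theta_0)$. Lemma~\ref{lem:criterion}, whose proof does not
use monotonicity of $b$, now applies to $m^\circ$.
\end{proof}

\end{document}
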